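\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
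\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{{\mathrm{top}}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mah}{Mah}

\begin{document}
\title[D-finiteness and height]{D-finiteness and height: the size of almost every coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum f(\bn)\bx^{\bn}$ be any D-finite power series in $m$ variables with algebraic coefficients. We split the set of indices into finitely many lattice cones. On each cone, either $f(\bn)$ is a rational function of $\bn$, or its logarithmic Weil height has order of magnitude
$$\|\bn\|\Big(1+\sum_{p\in\cP,\ p\le\|\bn\|}\frac{\log p}{p}\Big)$$
for a fixed set of primes $\cP$, in the following sense. The upper bound holds throughout the cone, and the lower bound holds with constant $\eps$ outside a set of upper density at most $\eps^{1-o(1)}$. The exponent $1$ cannot be increased. In particular, the multivariate P\'olya-Carlson theorem of Bell, Chen, Nguyen, and Zannier remains true when its height hypothesis is imposed only on an equidistributed set of indices of arbitrarily small positive density.
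\end{abstract}

\maketitle

\section{Introduction}

This paper asks how many coefficients of a D-finite power series can have small height. Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For $\bn\in\Z^m$ and $\bx=(x_1,\ldots,x_m)$, put $\|\bn\|=|n_1|+\cdots+|n_m|$ and $\bx^{\bn}=x_1^{n_1}\cdots x_m^{n_m}$. A series
$$F(\bx)=\sum_{\bn\in\N_0^m}f(\bn)\bx^{\bn}\in\Qbar[[\bx]]$$
is \emph{D-finite} when the $\Qbar(\bx)$-span of its partial derivatives of all orders has finite dimension \cite{Lip89}. Let $h$ be the absolute logarithmic Weil height, and let $\den(a)$ be the least positive integer whose product with $a\in\Qbar$ is integral. Put
$$h_N=\max\{h(f(\bn)):\ \|\bn\|\le N\},\qquad d_N=\lcm\{\den(f(\bn)):\ \|\bn\|\le N\}.$$

After work of van der Poorten-Shparlinski \cite{vdPS96} and Bell-Chen \cite{BC17}, it was shown by Bell, Nguyen, and Zannier \cite{BNZ20} that a D-finite series with $h_N=o(\log N)$ is rational. Bell, Chen, Nguyen, and Zannier \cite[Theorem~1.1]{BCNZ} then obtained a multivariate analogue of the P\'olya-Carlson theorem: if $h_N=o(N)$ and $\log d_N=o(N)$, then $F$ is rational and its denominator is a product of factors $1-\zeta\bx^{\bn}$ with $\zeta$ a root of unity. These hypotheses involve every coefficient, so the theorems say nothing about a typical one. For $m=1$ and $F$ irrational, a lower bound $h(f(n))\gg\log n$ holds outside a set of density zero by Bell, Hu, and Satriano \cite{BHS20}. It holds with an explicit constant on a set of positive upper density by \cite{BNZ23}. The classification of the possible growth of $h(f(n))$ is raised as a problem in \cite[\S4]{BNZ23}.

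We make no assumption on heights or denominators, and we give matching upper and lower bounds for the height of a typical coefficient. The behaviour may vary from one region of $\N_0^m$ to another, as $f(n_1,n_2)=\binom{n_1}{n_2}$ shows. Following Bell and Smertnig \cite{BS}, we describe the regions by \emph{simple linear sets}
$$\cC=\ba+\N_0\bb_1+\cdots+\N_0\bb_t,$$
where $\ba,\bb_i\in\N_0^m$ and the $\bb_i$ are linearly independent. We call $t\ge0$ the rank of $\cC$. The upper density of a set $S$ in $\cC$ is
$$\overline{\delta}_{\cC}(S)=\limsup_{N\to\infty}\frac{\#\{\bn\in S\cap\cC:\ \|\bn\|\le N\}}{\#\{\bn\in\cC:\ \|\bn\|\le N\}}.$$
For a set of primes $\cP$ and $N\ge1$, put
$$\rho_{\cP}(N)=1+\sum_{p\in\cP,\ p\le N}\frac{\log p}{p},\qquad \psi_{\cP}(N)=N\rho_{\cP}(N).$$
Thus $N\le\psi_{\cP}(N)\ll N\log 2N$. We also set $\psi_{\cP}(0)=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
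Let $m\in\N$ and let $F(\bx)=\sum f(\bn)\bx^{\bn}\in\Qbar[[\bx]]$ be a D-finite power series in $m$ variables. Then $\N_0^m$ can be partitioned into finitely many simple linear sets so that each part $\cC$ is of one of the following two types.
\begin{itemize}
\item[(a)] There are polynomials $A,B$ over $\Qbar$ such that $B(\bn)\ne0$ and $f(\bn)=A(\bn)/B(\bn)$ for every $\bn\in\cC$.
\item[(b)] The set $\cC$ is infinite, and there is a set of primes $\cP$ such that
$$h(f(\bn))\ll\psi_{\cP}(\|\bn\|)\quad\text{for every nonzero }\bn\in\cC,$$
while for all $\eta,\eps\in(0,1)$
$$\overline{\delta}_{\cC}\big(\{\bn:\ h(f(\bn))\le\eps\,\psi_{\cP}(\|\bn\|)\}\big)\le C_\eta\,\eps^{1-\eta},$$
where $C_\eta$ does not depend on $\eps$.
\end{itemize}
\end{theorem}

In particular, let $\omega$ be any function tending to infinity. On a part of type (b) we have $h(f(\bn))\ge\|\bn\|/\omega(\|\bn\|)$ outside a set of density zero. When $m=1$, the infinite parts are arithmetic progressions.

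\begin{remark}
For $F=1/((1-2x_1)(1-x_2))$ we have $h(f(\bn))=n_1\log2$. No part of rank $2$ can be of type (a), and the set where $h(f(\bn))\le\eps\|\bn\|$ has density $\gg\eps$. So the exponent $1-\eta$ in Theorem~\ref{thm:main} cannot be replaced by a number greater than $1$.
\end{remark}

Call $S\subseteq\N_0^m$ \emph{well spread} if it has positive upper density in every infinite simple linear set. Such a set can have arbitrarily small density. By Weyl's theorem, the set of $\bn$ for which the fractional part of $\sqrt2\,\|\bn\|$ is less than a given $\delta>0$ is an example. The next result contains \cite[Theorem~1.1]{BCNZ}.

\begin{corollary}\label{cor:PC}
Let $F\in\Qbar[[\bx]]$ be D-finite. Suppose that $h(f(\bn))=o(\|\bn\|)$ as $\bn$ tends to infinity in some well spread set, or that $\liminf h_N/N=0$. Then every part in Theorem~\ref{thm:main} is of type (a), so that $h_N=O(\log N)$.

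If moreover $\liminf(\log d_N)/N=0$, then $F$ is rational and its denominator is a product of irreducible polynomials $1-\zeta\bx^{\bn}$, with $\zeta$ a root of unity and $\bn\in\N_0^m\setminus\{0\}$.
\end{corollary}

We also obtain the growth of $h_N$ for all large $N$.

\begin{corollary}\label{cor:growth}
Let $F\in\Qbar[[\bx]]$ be D-finite. Then $h_N$ is bounded, or $h_N\asymp\log N$, or $h_N\asymp\psi_{\cP}(N)$ for some set of primes $\cP$. If $h(f(\bn))=O(1+\|\bn\|)$ on some well spread set, then $h_N=O(N)$.
\end{corollary}

Two questions remain open. One expects no order of growth strictly between $N$ and $N\log N$; compare the problem on Siegel's E-functions discussed in \cite{BCNZ} and \cite[\S4]{BNZ23}. Theorem~\ref{thm:main} turns this expectation into the assertion that, for the set $\cP$ defined in \S\ref{ss:upper}, the function $\rho_{\cP}(N)$ is either bounded or $\gg\log N$. We do not prove that assertion. Nor do we know whether one can take $\eta=0$, or whether for $m=1$ the exceptional set has density zero once $\eps$ is small.

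Our proof does not use P\'olya's inequality. We show that if the recurrences for $f$ carry small vectors to small vectors at many places, then their transition matrices are quotients of small integer-valued polynomials. This limits the denominators of these matrices and confines their poles. The scheme is modelled on the theory of G-functions: on the Chudnovskys' theorem \cite{CC85} that one small solution controls a whole system, and on the Bombieri-Andr\'e comparison of size with $p$-adic radii of convergence \cite{And89}. Siegel's lemma in a basis of binomial coefficients was used for D-finite series in \cite{BNZ23}. A different quantitative refinement, for $m=1$, is due to Dimitrov \cite{Dim19}; it bounds from below the height of the series as a whole, rather than that of individual coefficients.

In \S\ref{sec:prelim} we collect standard tools and deduce the corollaries. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

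\section{Preliminaries and proof of the corollaries}\label{sec:prelim}

For a place $w$ of a number field $K$ lying over $p\le\infty$, let $|\cdot|_w$ extend the usual absolute value of $\Q_p$, and put $n_w=[K_w:\Q_p]/[K:\Q]$. For a vector or matrix $X$ over $K$, let $|X|_w$ be the largest absolute value of an entry, and put $h(X)=\sum_wn_w\log^+|X|_w$. Replacing $\log^+$ by $\log$ gives the projective height of $X\neq0$. For matrices of bounded size we have $h(XY)\le h(X)+h(Y)+O(1)$.

We use the estimates $\sum_{p\le N}\log p\ll N$ and $\sum_{p\le N}(\log p)/p=\log N+O(1)$ freely. They give
\begin{equation}\label{eq:slow}
0\le\rho_{\cP}(N')-\rho_{\cP}(N)\le\log(N'/N)+O(1)\qquad(N'\ge N\ge1),
\end{equation}
and hence $\psi_{\cP}(2N)\ll\psi_{\cP}(N)$.

Put $[L]=\{0,\ldots,L-1\}^m$. A \emph{cube} of side $L$ with corner $\ba$ is a set $\ba+[L]$. Polynomials in the index are written in the variables $\bs=(s_1,\ldots,s_m)$. Degree means total degree, and $\phi^{\tp}$ is the homogeneous part of $\phi$ of highest degree. We need four known results.

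\begin{lemma}\label{lem:tools}\
\begin{itemize}
\item[(a)] \textup{(\cite{GS66,ES69}; see \cite[\S2.1]{BS})} A subset of $\N_0^m$ defined by finitely many linear equations, inequalities, and congruences with integer coefficients is a finite disjoint union of simple linear sets.
\item[(b)] \textup{(\cite{DKSS})} If $\phi\ne0$ is a polynomial in $m$ variables over a field and $X$ is a finite subset of the field, then $\sum_{\ba\in X^m}\mult_{\ba}\phi\le(\deg\phi)(\#X)^{m-1}$.
\item[(c)] \textup{(Siegel's lemma, \cite[Theorem~2.9.4]{BG06})} A homogeneous linear system over $K$ in $n$ unknowns, of rank $n'<n$, in which each equation has height at most $H$, has a nonzero solution of projective height at most $\frac{n'}{n-n'}(H+\log n)+O_K(1)$.
\item[(d)] \textup{(\cite{Mah62})} Let $0\neq\phi\in\C[\bs]$ have degree $d$, let $\ba\in\Z^m$, and let $T>0$. Let $\Mah(\phi)$ be the Mahler measure of $\phi(\ba+T\bs)$, and let $\sup|\phi|$ be taken over the polydisc with centre $\ba$ and radius $T$. Then $\Mah$ is multiplicative and
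$$2^{-md}\,T^d|\phi^{\tp}|\le\Mah(\phi)\le\sup|\phi|\le2^{md}\Mah(\phi),$$
where $|\phi^{\tp}|$ is the largest modulus of a coefficient of $\phi^{\tp}$.
\end{itemize}
\end{lemma}

The outer inequalities in (d) hold because the sum of the moduli of the coefficients of $\phi(\ba+T\bs)$ is at most $2^{md}\Mah(\phi)$. In connection with (c), recall that a vector over $K$ of projective height $H'$ is proportional to an integral vector all of whose conjugates are $O_K(e^{H'})$. This follows from the finiteness of the class group and the unit theorem.

A simple linear set $\cC$ of rank $t$ is parametrized by the map $\iota:\N_0^t\to\cC$, $\iota(\bk)=\ba+\sum k_i\bb_i$.

\begin{lemma}\label{lem:restrict}
If $F$ is D-finite and $t\ge1$, then $\sum f(\iota(\bk))\by^{\bk}$ is D-finite. If $\N_0^t$ has a partition as in Theorem~\ref{thm:main} for $f\circ\iota$, then its image under $\iota$ is such a partition of $\cC$ for $f$.
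\end{lemma}
\begin{proof}
Hadamard products of D-finite series are D-finite \cite{Lip88,Lip89}. The Hadamard product of $F(\bx)/\prod(1-y_i)$ and $\bx^{\ba}/\prod(1-y_i\bx^{\bb_i})$ is $\sum f(\iota(\bk))\bx^{\iota(\bk)}\by^{\bk}\in\Qbar[\bx][[\by]]$. Take a nontrivial linear differential equation for this series with respect to $y_i$, with polynomial coefficients. Divide it by the largest possible power of $x_1-1$, set $x_1=1$, and repeat with $x_2,\ldots,x_m$. This proves the first assertion.

The map $\iota$ has an affine left inverse and satisfies $\|\bk\|\le\|\iota(\bk)\|\ll1+\|\bk\|$. A simple linear set of rank $j$ has $(c+o(1))N^j$ points of norm at most $N$, for some $c>0$. Together with $\psi_{\cP}(2N)\ll\psi_{\cP}(N)$, this shows that both types are preserved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth} assuming Theorem~\ref{thm:main}]
On a part of type (a) the heights are $O(\log N)$ for $\|\bn\|\le N$. If $f$ is not constant on that part, it is a nonconstant rational function of $j$ along some ray $\ba+j\bb$, and then $h_N\gg\log N$.

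On a part of type (b), fix $\eps$ so that the exceptional set has upper density less than $1/2$. For every large $N$, some $\bn$ in the part with $N/4\le\|\bn\|\le N$ is not exceptional, so $h_N\gg\psi_{\cP}(N)$. The first assertion follows by taking the union of the sets $\cP$ attached to the parts of type (b).

If $\rho_{\cP}$ is unbounded for such a part, then any set on which $h(f(\bn))=O(1+\|\bn\|)$ has upper density zero in that part. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PC} assuming Theorem~\ref{thm:main}]
A set on which $h(f(\bn))=o(\|\bn\|)$ has upper density zero in any part of type (b). We have also just seen that such a part forces $h_N\gg N$. So under either hypothesis all parts are of type (a).

Suppose that on some part the rational function $f\circ\iota$ is not a polynomial. Fixing all variables but one suitably, we find a ray on which $f(\ba+j\bb)=A(j)/B(j)$, with $A,B$ coprime and $B$ nonconstant. Let $K$ be a number field containing their coefficients and a root $\alpha$ of $B$. If a large prime $p$ splits completely in $K$ and $w\mid p$, then some $j\in\{0,\ldots,p-1\}$ is congruent to $\alpha$ modulo $w$. Since $A(\alpha)\neq0$, the prime $p$ divides $\den(A(j)/B(j))$. Chebotarev's theorem now gives $\log d_N\gg N$ for all large $N$.

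Hence, if $\liminf(\log d_N)/N=0$, every $f\circ\iota$ is a polynomial. Each part then contributes to $F$ a rational function whose denominator is a product of powers of the $1-\bx^{\bb_i}$. Finally, if $\bb$ is primitive, the factorization of $1-\bx^{c\bb}$ into irreducibles is $\prod_{\zeta^c=1}(1-\zeta\bx^{\bb})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\be_1,\ldots,\be_m$ be the standard basis of $\Z^m$ and put $E=\{\pm\be_1,\ldots,\pm\be_m\}$. We write $\sigma^{\bk}$ for the shift $(\sigma^{\bk}y)(\bn)=y(\bn+\bk)$, and $\sigma_i=\sigma^{\be_i}$.

\subsection{Removing the singularities of the recurrences}
The first two lemmas belong to the theory of holonomic difference systems and the Ore-Sato theorem; compare Loeser and Sabbah \cite{LS91}. We prove them in the form that we need.

Extend $f$ by zero to $\Z^m$. Let $\cA$ be the $\Qbar$-algebra of operators generated by the shifts and by the $s_i$, where $s_i$ acts as multiplication by $n_i$. Let $\cA_t$ be the span of the $\bs^{\ba}\sigma^{\bb}$ with $\|\ba\|+\|\bb\|\le t$. A polynomial is \emph{integer-linear} if it has the form $\ell(\bs)+\alpha$, where $\ell$ is a linear form with coprime integer coefficients and $\alpha\in\Qbar$. Let $\Sigma$ be the set of finite products of such polynomials.

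\begin{lemma}\label{lem:hol}
The space $\Qbar(\bs)\otimes_{\Qbar[\bs]}\cA f$ has finite dimension over $\Qbar(\bs)$. If an element $y$ of a quotient of the $\cA$-module $\cA f$ is killed by a nonzero polynomial, then it is killed by an element of $\Sigma$.
\end{lemma}
\begin{proof}
On generating series, $s_i$ acts as $x_i\partial/\partial x_i$ and $\sigma_i$ acts as multiplication by $1/x_i$. Let $F_1=F,F_2,\ldots,F_c$ be derivatives of $F$ that span all the others. Let $D$ be a multiple of $x_1\cdots x_m$ that clears the denominators in expressions for the $\partial F_j/\partial x_i$ in terms of $F_1,\ldots,F_c$. By induction on $t$, every element of $\cA_tF$ has the form $D^{-t}\sum P_jF_j$, where the $P_j$ are polynomials of degree $O(t)$. Therefore
\begin{equation}\label{eq:hol}
\dim_{\Qbar}\cA_tz=O_z(t^m)\quad\text{for every $z$ in a quotient of $\cA f$}.
\end{equation}
If $\cA f$ contains $r$ elements that are independent over $\Qbar[\bs]$, then $\dim\cA_tf\ge(r/m!+o(1))t^m$. This bounds $r$ and proves the first assertion.

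For the second, it suffices to find an integer-linear polynomial in each minimal prime $\mathfrak p$ over the annihilator of $y$ in $\Qbar[\bs]$. Such a prime is the annihilator of some $z\in\Qbar[\bs]y$. Let $Z$ be its zero set, so that $\dim Z<m$, and put $\Gamma=\{\bb\in\Z^m:\ Z+\bb=Z\}$. As $\bb$ runs over representatives of $\Z^m/\Gamma$, the modules $\Qbar[\bs]\sigma^{\bb}z$ are isomorphic to the coordinate rings of distinct irreducible varieties of the same dimension. Their sum is direct, as one sees by multiplying a relation by a polynomial that vanishes on all but one of the varieties involved. Hence $\dim\cA_tz\gg t^{\dim Z+m-\rank\Gamma}$, and \eqref{eq:hol} gives $\rank\Gamma\ge\dim Z$. As $Z$ is stable under the linear span of $\Gamma$, it is a translate of that span. So it lies in a hyperplane $\ell+\alpha=0$.
\end{proof}

A \emph{difference module} is a finite-dimensional $\Qbar(\bs)$-vector space $V$ with commuting additive bijections $\sigma_1,\ldots,\sigma_m$ such that $\sigma_i(\phi y)=\phi(\bs+\be_i)\sigma_iy$. If the entries of a column $\bv$ form a basis, we define the \emph{transition matrices} by $\sigma^{\bk}\bv=B_{\bk}\bv$. Then
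\begin{equation}\label{eq:cocycle}
B_{\bk+\bl}(\bs)=B_{\bk}(\bs+\bl)B_{\bl}(\bs)\qquad(\bk,\bl\in\Z^m).
\end{equation}
We let $q_0$ be a common denominator of the $B_{\be}$ with $\be\in E$.

\begin{lemma}\label{lem:walls}
There are a polynomial $Q\ne0$, an integer $c\ge1$, and a finite set $\cW$ of integer-linear polynomials, called \emph{walls}, with the following properties.
\begin{itemize}
\item[(a)] For every $\bk\in\Z^m$ the matrix $q_{\bk}B_{\bk}$ has polynomial entries, where
$$q_{\bk}=Q(\bs)Q(\bs+\bk)\prod_{\ell+\alpha\in\cW}\ \prod_{j}(\ell(\bs)+\alpha+j)^c$$
and $j$ runs over the integers between $0$ and $\ell(\bk)$ inclusive.
\item[(b)] Each wall $\ell+\alpha$ has a sign attached to it such that, whenever $\be\in E$ and $\ell(\be)$ has that sign, the following holds. For $k\in\N$, the matrix $B_{k\be}$ has a pole along $\ell+\alpha+j=0$ for at least $k-O(1)$ integers $j$ with $|j|\ll k$. We then say that $\be$ \emph{crosses} the wall.
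\item[(c)] If a wall has $\alpha\in\Z$, then $\alpha=1$ and $\ell$ has a positive coefficient.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:cocycle}, all poles lie along translates of irreducible factors of $q_0$. We treat the finitely many orbits of these factors under $\Z^m$ one at a time. Fix a representative $\pi$ of an orbit. If the orbit consists of the $\ell+j$ with $j\in\Z$, up to scalars, we choose $\pi$ as in (c). Let $\Gamma\subseteq\Z^m$ be the stabilizer of $\pi$; it has rank less than $m$.

Let $\Lambda_{\bb}$ be the span of the entries of $\sigma^{\bb}\bv$ over the local ring of $\Qbar[\bs]$ at $\pi$. We have $\sigma^{\bb+\bk}\bv=B_{\bk}(\bs+\bb)\sigma^{\bb}\bv$. So the order of the pole of $B_{\bk}$ along $\pi(\bs-\bb)=0$ is the least $a\ge0$ with $\pi^a\Lambda_{\bb+\bk}\subseteq\Lambda_{\bb}$.

The $\bb$ with $\pi(\bs-\bb)\mid q_0$ form finitely many cosets of $\Gamma$, and two adjacent points outside these cosets have the same $\Lambda_{\bb}$. Let $T\subseteq\mathbb R^m$ be the set of points within a large fixed distance of $\mathbb R\Gamma$. Approximating continuous paths by lattice paths, we see that $\Lambda_{\bb}$ is constant on each connected component of $\mathbb R^m\setminus T$. There is one component if $\rank\Gamma\le m-2$, and there are two if $\rank\Gamma=m-1$. Every $\bb$ is a bounded number of steps away from $\mathbb R^m\setminus T$, so all the pole orders are bounded by some $c$.

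The set $T\cap\Z^m$ consists of finitely many cosets $\bb+\Gamma$. For each of them we include the factor $\pi(\bs-\bb)^c$ in $Q$. Then $Q(\bs)Q(\bs+\bk)$ clears the poles for which $\bb\in T$ or $\bb+\bk\in T$. If $\Lambda_{\bb}$ takes only one value outside $T$, there are no other poles in this orbit.

Otherwise $\rank\Gamma=m-1$. Then $\pi$ is an irreducible polynomial in one primitive integral linear form, so $\pi=\ell+\alpha$ up to a scalar. We declare it a wall. Let $\Lambda^+\ne\Lambda^-$ be the values of $\Lambda_{\bb}$ on the sides $\ell>0$ and $\ell<0$. For each remaining pole, $\bb$ and $\bb+\bk$ lie on opposite sides, so $j=-\ell(\bb)$ lies between $0$ and $\ell(\bk)$. This proves (a). Part (b) holds with the positive sign if $\Lambda^+\not\subseteq\Lambda^-$, and with the negative sign if $\Lambda^-\not\subseteq\Lambda^+$.
\end{proof}

Let $R$ be the ring of rational functions in $\Qbar(\bs)$ whose denominator has no zero in $\N_0^m$. It is noetherian. A \emph{nonsingular module} is a finitely generated $R$-module $M$ of functions $\N_0^m\to\Qbar$ such that the $R$-span of $\sigma_iM$ equals $M$ for every $i$. Then $V(M)=\Qbar(\bs)\otimes_RM$ is a difference module, since a surjective semilinear map on a finite-dimensional space is bijective.

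\begin{lemma}\label{lem:nonsing}
Let $M$ be a nonsingular module.
\begin{itemize}
\item[(a)] If $M\ne0$, the elements of $M$ have no common zero.
\item[(b)] The map $M\to V(M)$ is injective, and $M\cap V'$ is nonsingular for every difference submodule $V'$ of $V(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
A point $\bn$ is a common zero if and only if $\bn+\be_i$ is one. This gives (a).

Let $M'$ be the preimage of $V'$ in $M$. It is finitely generated and stable under the $\sigma_i$. Given $y\in M'$, clearing denominators yields a unit $\phi$ of $R$ and $z\in M$ with $\phi y=\sigma_iz$. Then $z\in M'$, because $\sigma_i^{-1}V'=V'$. So $M'$ is nonsingular. When $V'=0$, a single nonzero polynomial kills $M'$. Then $M'$ has a common zero, and $M'=0$ by (a).
\end{proof}

Say that a function $y:\N_0^m\to\Qbar$ is \emph{reduced} if it lies in a nonsingular module $M$ such that, for every $b\in\N$, the elements $\sigma^{b\bk}y$ with $\bk\in\Z^m$ span $V(M)$.

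\begin{proposition}\label{prop:reduce}
There is a partition of $\N_0^m$ into finitely many simple linear sets such that $f\circ\iota$ is reduced for every part of rank $m$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:walls} to $V=\Qbar(\bs)\otimes\cA f$, with a basis $\bv$ taken from $\cA f$. Let $M_1\subseteq\cA f$ be the $\cA$-module generated by the entries of $Q\bv$. Every element of $\cA f/M_1$ is killed by a nonzero polynomial. So Lemma~\ref{lem:hol} shows that $\Sigma^{-1}\cA f$ equals $\Sigma^{-1}M_1$ and embeds in $V$. By Lemma~\ref{lem:walls}(a), its image lies in the $\Sigma^{-1}\Qbar[\bs]$-span of the entries of $\bv/Q$. It is therefore generated over this noetherian ring by the entries of a finite column $\bu$ over $\cA f$, and we may take $f$ to be one of them. Thus there are $\beta\in\Sigma$ and polynomial matrices $A_{\be}$ with
\begin{equation}\label{eq:beta}
\beta(\bn)\bu(\bn+\be)=A_{\be}(\bn)\bu(\bn)\qquad(\bn\in\Z^m,\ \be\in E).
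\end{equation}

For a subgroup $G$ of finite index in $\Z^m$, let $V_G\subseteq V$ be the span of the $\sigma^{\bk}f$ with $\bk\in G$. Choose $G_0=a\Z^m$ so that $\dim V_{G_0}$ is minimal. Then $V_G=V_{G_0}$ whenever $G\subseteq G_0$.

Partition $\N_0^m$ according to the residue class modulo $a$ and the signs ($+$, $0$, or $-$) of those factors $\ell+\alpha$ of $\beta$ that have $\alpha\in\Z$. The other factors have no integer zeros. Refine the partition using Lemma~\ref{lem:tools}(a). On a part $\cC=\ba+\sum\N_0\bb_i$ of rank $m$, each factor with $\alpha\in\Z$ has a constant nonzero sign. So each $\ell(\bb_i)$ is zero or has that sign, and they are not all zero. For large $j$, it follows that $\beta$ has no integer zero within distance $\max\|\bb_i\|$ of $\cC'=\cC+j\sum\bb_i$. We replace $\cC$ by $\cC'$ and split $\cC\setminus\cC'$ into simple linear sets of smaller rank.

Let $\iota$ parametrize $\cC'$. Iterating \eqref{eq:beta} from $\bn$ to $\bn+\bb_i$ and back shows that the entries of $\bu\circ\iota$ generate a nonsingular module $M'$. Composition with $\iota$ induces a map $V\to V(M')$, which is semilinear for the change of variables $\iota$ and carries $\sigma^{\bb_i}$ to $\sigma_i$. All the $\bb_i$ lie in $G_0$. Hence the image $V'$ of $V_{G_0}$ is a difference submodule, and for every $b\in\N$ it is spanned by the $\sigma^{b\bk}(f\circ\iota)$. By Lemma~\ref{lem:nonsing}, the module $M'\cap V'$ shows that $f\circ\iota$ is reduced.
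\end{proof}

\subsection{The set of primes and the upper bound}\label{ss:upper}
From here until the final proof, $f\neq0$ is a reduced function on $\N_0^m$ with module $M$. Put $V=V(M)$ and $r=\dim V$. Fix a basis $\bv$ of $V$ with entries in $M$, and a column $\bu$ of generators of $M$ that includes $f$ and the entries of $\bv$. Let $B_{\bk},q_0,Q,\cW,q_{\bk}$ be the data of Lemma~\ref{lem:walls} for this basis. Enlarging $Q$, we assume that $Q\bu$ is a polynomial matrix times $\bv$.

Fix a number field $K$ over which these data, the vector $\bu(0)$, and the recurrences for $\bu$ are defined. It contains all values of $\bu$. Implied constants may depend on these fixed data; any other dependence is indicated.

We may assume that $q_0$ and the $q_0B_{\be}$ have algebraic integer coefficients. By \eqref{eq:cocycle},
\begin{equation}\label{eq:naive}
B_{\bk}=P^*_{\bk}/q^*_{\bk},
\end{equation}
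where $q^*_{\bk}$ is a product of $\|\bk\|$ translates of $q_0$, and $P^*_{\bk}$ is a polynomial matrix of degree $O(\|\bk\|)$ with algebraic integer coefficients.

By Lemma~\ref{lem:nonsing}(b), a relation with polynomial coefficients between elements of $M$ that holds in $V$ holds at every point. Applying a shift if necessary, we see that whenever $q$ and $P=qB_{\bk}$ are polynomial,
\begin{equation}\label{eq:pointwise}
q(\bn)\bv(\bn+\bk)=P(\bn)\bv(\bn)\qquad(\bn,\ \bn+\bk\in\N_0^m).
\end{equation}
We also have
\begin{equation}\label{eq:nonzero}
q_{\bk}(\bn)\ne0\quad\text{if }\bn,\ \bn+\bk\in\N_0^m\text{ and }Q(\bn)Q(\bn+\bk)\ne0.
\end{equation}
For this it suffices to show that a wall $\ell+1$ has no negative coefficient. If it had one, then some $\be_i$ would cross it, and $\ell$ would take every integer value on $\N_0^m$. For large $k$, Lemma~\ref{lem:walls}(b) would then contradict the fact that $QB_{k\be_i}$ has entries in $R$.

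We study the function $g(\bn)=h(\bu(\bn))$, which bounds both $h(f(\bn))$ and $h(\bv(\bn))$. For $N\ge2$ and $\bn\in[N]$ we have
\begin{equation}\label{eq:step}
g(\bn+\be_i)=g(\bn)+O(\log N),\qquad g(\bn)\le h(\bv(\bn))+O(\log N)\ \text{ if }Q(\bn)\ne0.
\end{equation}

The valuation of a matrix means the least valuation of an entry. The next lemma is a standard fact about Newton polygons of difference modules; compare \cite[Chapter~14]{Ked10}.

\begin{lemma}\label{lem:slope}
Let $\nu$ be a valuation on $K(\bs)$ with value group $\Z$ that is invariant under translation by $\bk$. Then either $\nu(B_{j\bk})\ge\min_{0\le i<r}\nu(B_{i\bk})$ for all $j\geq0$, or $\nu(B_{j\bk})\le-j/r+O_{\nu,\bk}(1)$ for all $j\geq0$. In the second case we call $(\nu,\bk)$ \emph{expanding}.
\end{lemma}
\begin{proof}
Put $\tau=\sigma^{\bk}$. For each entry $y$ of $\bv$, take the relation $\tau^ny=\sum_{i<n}a_i\tau^iy$ over $K(\bs)$ of least order, so that $n\le r$. If $\nu(a_i)\ge0$ for all $y$ and $i$, the first alternative follows by induction on $j$.

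Otherwise, for some $y$, the number $\kappa=\max_i(-\nu(a_i))/(n-i)$ is at least $1/r$. In the skew polynomial ring $K(\bs)[\tau]$, give the term $a\tau^i$ the weight $\nu(a)-i\kappa$. As in Gauss's lemma, the smallest exponent among the terms of least weight is additive under multiplication, and so is the largest. The polynomial $\chi=\tau^n-\sum a_i\tau^i$ has at least two terms of least weight, hence so does every nonzero multiple $U\chi$.

Write $\tau^j=U\chi+\sum_{i<n}c_i\tau^i$. If every term of the remainder had weight greater than $-j\kappa$, then $U\chi$ would have just one term of least weight. So $\nu(c_i)\le-j\kappa+n\kappa$ for some $i$. Now $\tau^jy=\sum c_i\tau^iy$, and $y,\ldots,\tau^{n-1}y$ are independent. Thus the $c_i$ are fixed linear combinations of the entries of a row of $B_{j\bk}$, which gives the second alternative.
\end{proof}

We use two kinds of valuation. The first is $\nu_\infty=-\deg$. For the second, let $w\mid p$ be a finite place, and let $\nu_w$ be the Gauss valuation on $K(\bs)$ with $\nu_w(p)=1$. Fix $p_0$ so that, for $w\mid p>p_0$, the place $w$ is unramified, the walls have $w$-integral coefficients, and $\nu_w(Q)=\nu_w(q_0)=0$. For such $w$ and for $\bb\in\Z^m$, put
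$$\nu_{w,\bb}(\phi)=\nu_w(\phi(\bb+p\bs)).$$
This valuation depends only on $\bb$ modulo $p$ and is invariant under translation by $p\Z^m$. If $\phi\ne0$ is a polynomial and $\bar\phi$ is the reduction of $p^{-\nu_w(\phi)}\phi$ modulo $w$, then Taylor expansion at $\bb$ gives
\begin{equation}\label{eq:mult}
\nu_w(\phi)\le\nu_{w,\bb}(\phi)\le\nu_w(\phi)+\mult_{\bb}\bar\phi,\qquad \nu_w(\phi(\bb))\ge\nu_{w,\bb}(\phi).
\end{equation}

For $\be\in E$ we now define a set of primes $\cP_{\be}$. If $(\nu_\infty,\be)$ is expanding, it is the set of all primes. Otherwise it consists of the primes $p>p_0$ having a place $w\mid p$ for which one of the following holds:
\begin{itemize}
\item[(i)] $(\nu_{w,\bb},p\be)$ is expanding for some $\bb$;
\item[(ii)] $\be$ crosses a wall $\ell+\alpha$, and the reduction of $\alpha$ modulo $w$ is not in $\Fp$.
\end{itemize}
Put $\cP=\bigcup_{\be\in E}\cP_{\be}$, $\rho=\rho_{\cP}$, and $\psi=\psi_{\cP}$.

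\begin{proposition}\label{prop:upper}
For distinct $\bn,\bn'\in[N]$ and $k=\|\bn'-\bn\|$, we have
$$|g(\bn')-g(\bn)|\ll k\big(\rho(k)+\log^+(N/k)\big).$$
In particular, $h(f(\bn))\ll\psi(\|\bn\|)$ for every $\bn\ne0$.
\end{proposition}
\begin{proof}
If some $(\nu_\infty,\be)$ is expanding, the right-hand side is $\gg k\log N$, and \eqref{eq:step} suffices. Assume that none is. The right-hand side is always $\gg\log N$. So, by \eqref{eq:step}, we may move both points a bounded distance, enlarge $N$ accordingly, and assume that $Q(\bn)Q(\bn')\ne0$.

Put $\bk=\bn'-\bn$, $q=q_{\bk}$, $P=qB_{\bk}$, and $d=\deg q\ll k$. By \eqref{eq:pointwise}, \eqref{eq:nonzero}, \eqref{eq:step}, and symmetry, it suffices to bound
\begin{equation}\label{eq:local}
h(B_{\bk}(\bn))=\sum_wn_w\log\max\{|q(\bn)|_w,|P(\bn)|_w\}.
\end{equation}

\emph{Archimedean places.} By Lemma~\ref{lem:slope} and \eqref{eq:cocycle}, the valuation $\nu_\infty(B_{\bl})$ is bounded below uniformly in $\bl$. So the entries of all the $\sigma^{\bl}\bv$ generate a lattice over the valuation ring of $\nu_\infty$, and this lattice is stable under all shifts. In a basis of the lattice, the transition matrices $B'_{\be}$ have entries of degree at most $0$. We have $B_{\bk}=T(\bs+\bk)B'_{\bk}(\bs)T(\bs)^{-1}$ for a fixed matrix $T$.

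Expand $B'_{\bk}$ by \eqref{eq:cocycle}, and multiply numerators and denominators separately. This writes $B_{\bk}=P'/q'$, where $P'$ and $q'$ are products of $k+2$ translates, by vectors of norm at most $k\le mN$, of fixed polynomial matrices and fixed polynomials. On the polydisc with centre $0$ and radius $N$, estimating factor by factor gives
$$\sup|P'|\le N^{\deg q'+O(1)}e^{O(k)},\quad \Mah(q')\ge N^{\deg q'}e^{-O(k)},\quad\sup|q|\le N^de^{O(k)}.$$
Since $Pq'=P'q$, Lemma~\ref{lem:tools}(d) yields $\sup|P|\le N^{d+O(1)}e^{O(k)}$. So the archimedean places contribute at most $d\log N+O(k+\log N)$ to \eqref{eq:local}.

\emph{Finite places.} By \eqref{eq:naive} and Gauss's lemma, the primes $p\le p_0$ contribute at most $O(k)$. For $w\mid p>p_0$ and every $\bl$, we likewise have $\nu_w(q_{\bl})=0$ and $\nu_w(q_{\bl}B_{\bl})\ge0$. So each such place contributes at most $0$.

We can do better when $p_0<p\le k$ and $p\notin\cP$. If $\|\bl\|\le rp$, then $\mult_{\bb}\bar q_{\bl}=O(1)$. So \eqref{eq:mult} gives $\nu_{w,\bb}(B_{\bl})\ge-O(1)$, uniformly in $w$ and $\bb$. Since (i) fails, Lemma~\ref{lem:slope} extends this bound to all $\bl=jp\be$. By \eqref{eq:cocycle}, $B_{\bk}$ is a product of $2m$ translates of matrices of these two kinds, so $\nu_{w,\bn}(B_{\bk})\ge-O(1)$.

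Since (ii) fails, among any $p$ consecutive factors $\ell+\alpha+j$ of $q$ there is one with $\nu_{w,\bn}\ge1$. Hence $\nu_{w,\bn}(q)$ and $\nu_{w,\bn}(P)$ are both at least $d/p-O(1)$. By \eqref{eq:mult}, these primes together contribute at most
$$-\sum_{p_0<p\le k,\ p\notin\cP}\Big(\frac dp-O(1)\Big)\log p\le-d\log k+d\rho(k)+O(k).$$
Adding the contributions proves the first assertion. The second follows by comparing $\bn$ with $0$.
\end{proof}

\subsection{Cubes with many pairs of small height}
Write $\binom{\bs}{\bj}=\prod_i\binom{s_i}{j_i}$.

\begin{lemma}\label{lem:interp}
There is a constant $C_0$ with the following property. Let $\be\in E$, let $1\le k\le L$ and $N\ge2$ be integers, and let $H\ge\log N$. Suppose that a cube $\cD=\ba+[L]\subseteq[N]$ contains at least $C_0kL^{m-1}$ points $\bn$ with
$$\bn+k\be\in\cD,\qquad g(\bn)\le H,\qquad g(\bn+k\be)\le H.$$
Put $X=H+k\log(2L/k)$. Then there is a polynomial $q\ne0$ such that $q$ and all entries of $P=qB_{k\be}$ are polynomials of degree $O(k)$ of the form $\sum c_{\bj}\binom{\bs-\ba}{\bj}$, where the $c_{\bj}$ are integers of $K$ whose conjugates have modulus at most $e^{O(X)}$.
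\end{lemma}
\begin{proof}
Let $Y$ be the set of these points. Let $P^*,q^*$ be given by \eqref{eq:naive} for $\bk=k\be$, and let $D\asymp k$ be an integer bounding their degrees. We look for a polynomial $q$ and an $r\times r$ polynomial matrix $P$, of degree at most $2D$ and not both zero, such that
\begin{equation}\label{eq:system}
q(\bn)\bv(\bn+k\be)=P(\bn)\bv(\bn)\qquad(\bn\in Y+[r]).
\end{equation}
The unknowns are the $(r^2+1)\binom{2D+m}{m}$ coefficients in the basis $\binom{\bs-\ba}{\bj}$. By \eqref{eq:pointwise}, the pair $(\phi q^*,\phi P^*)$ is a solution whenever $\deg\phi\le D$. So the dimension of the solution space is at least a fixed positive proportion of the number of unknowns, however many equations there are.

By \eqref{eq:step} and the inequality $\binom nj\le(n/k)^je^k$, each equation has height $O(X)$. Lemma~\ref{lem:tools}(c) therefore provides a nonzero integral solution whose conjugates are at most $e^{O(X)}$. It remains to prove that $P=qB_{k\be}$, which also forces $q\ne0$.

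Suppose not. Then some entry $y$ of $(qP^*-q^*P)\bv$ is a nonzero element of $M$. By \eqref{eq:pointwise} and \eqref{eq:system}, it vanishes on $Y+[r]$. Let $V'$ be the difference submodule generated by $y$. The spans of $\{\sigma^{\bl}y:\ \bl\in\N_0^m,\ \|\bl\|\le i\}$ increase strictly with $i$ until they reach $V'$. So $V'$ has a basis $y_1,\ldots,y_n$ consisting of elements $\sigma^{\bl}y$ with $\bl\in[r]$. These all vanish on $Y$.

The coordinates of the $y_j$ in the basis $\bv$ are polynomials of degree $O(k)$ divided by a fixed denominator. Let $\Phi$ be a nonzero maximal minor of the matrix of numerators. Since the elements of $QM$ have coordinates in $R$, Cramer's rule gives
$$\Phi Q\,(M\cap V')\subseteq Ry_1+\cdots+Ry_n.$$
By Lemma~\ref{lem:nonsing}, the elements of $M\cap V'$ have no common zero. Hence $\Phi Q$ vanishes on $Y$. As $\deg(\Phi Q)\ll k$, Lemma~\ref{lem:tools}(b) gives $\#Y\ll kL^{m-1}$. This is false if $C_0$ is large enough.
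\end{proof}

\begin{proposition}\label{prop:obstruction}
Under the hypotheses of Lemma~\ref{lem:interp}, the following hold.
\begin{itemize}
\item[(a)] $\rho_{\cP_{\be}}(k)\ll X/k$.
\item[(b)] If $\be$ crosses a wall $\ell+\alpha$ and $k$ is sufficiently large, then $\log^+(|\ell(\ba)|/k)\ll X/k$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $q$ and $P$ from Lemma~\ref{lem:interp} and put $d=\deg q$. Note that $d\ll k\ll X$. The coefficients of $d!\,q^{\tp}$ are algebraic integers whose conjugates are at most $e^{O(X)}$. The analogous statement holds for each nonzero entry of $P$. Fix a nonzero coefficient $\gamma$ of $d!\,q^{\tp}$.

(a) Suppose first that $(\nu_\infty,\be)$ is expanding. By \eqref{eq:cocycle} we have $j\nu_\infty(B_{k\be})\le\nu_\infty(B_{jk\be})$, and letting $j\to\infty$ gives $\nu_\infty(B_{k\be})\le-k/r$. So some entry $P_1$ of $P$ has degree $d'\ge d+k/r$. If $P_1^*$ is the corresponding entry of $P^*_{k\be}$, then
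$$d!\,P_1^{\tp}(q_0^{\tp})^k=(P_1^*)^{\tp}\,d!\,q^{\tp}.$$
The right-hand side is nonzero and has integral coefficients. All conjugates of the coefficients on the left are at most $e^{O(X)}d!/d'!$. Hence $(d'-d)!\le d'!/d!\le e^{O(X)}$. So $k\log k\ll X$, as required.

Now suppose that $(\nu_\infty,\be)$ is not expanding. Let $p\in\cP_{\be}$, and let $w\mid p$ satisfy (i) or (ii). We claim that
\begin{equation}\label{eq:gain}
\nu_w(q)+\frac dp\ge\frac k{rp}-O\Big(1+\frac k{p^2}\Big).
\end{equation}
Let $\mathbb E$ denote the average over $\bb$ modulo $p$. We have $\nu_{w,\bb}\binom{s_i-a_i}{j}\ge\lfloor j/p\rfloor-\nu_w(j!)\ge-2j/p^2$. Therefore
\begin{equation}\label{eq:intval}
\nu_{w,\bb}(q)\ge-O(k/p^2),\qquad\nu_{w,\bb}(P)\ge-O(k/p^2).
\end{equation}

In case (i), put $\xi(j)=-\mathbb E\,\nu_{w,\bb}(B_{j\be})$. By \eqref{eq:cocycle}, this function is subadditive. The identity $B_{\bk}(\bs+\bl)=B_{\bl}(\bs+\bk)B_{\bk}(\bs)B_{\bl}(\bs)^{-1}$, with $\bk=jp\be$, shows that $(\nu_{w,\bb},p\be)$ is expanding for every $\bb$. Thus $jp\,\xi(k)\ge\xi(jpk)\ge jk/r-O_w(1)$. Letting $j\to\infty$ gives $\xi(k)\ge k/(rp)$. By \eqref{eq:mult}, Lemma~\ref{lem:tools}(b), and \eqref{eq:intval},
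$$\nu_w(q)+\frac dp\ge\mathbb E\,\nu_{w,\bb}(q)=\mathbb E\,\nu_{w,\bb}(P)+\xi(k)\ge\frac k{rp}-O\Big(\frac k{p^2}\Big).$$

In case (ii), Lemma~\ref{lem:walls}(b) shows that $q$ has at least $k-O(1)$ distinct factors $\ell+\alpha+j$. Their reductions have no zero in $\Fp^m$. Applying Lemma~\ref{lem:tools}(b) to the cofactor gives $\mathbb E\,\nu_{w,\bb}(q)\le\nu_w(q)+(d-k+O(1))/p$. Together with \eqref{eq:intval}, this completes the proof of \eqref{eq:gain}.

Since $\nu_w(d!)\ge d/p-1$, we obtain $\nu_w(\gamma)\ge k/(rp)-O(1+k/p^2)$. The norm of $\gamma$ is a nonzero integer of size at most $e^{O(X)}$, and it is divisible by $p^{\nu_w(\gamma)}$. Multiply by $\log p$ and sum over $p\in\cP_{\be}$ with $p\le k$. The error terms total $O(k)$, and (a) follows.

(b) We may assume that $|\ell(\ba)|/k$ is large. Embed $K$ in $\C$ so that $|\gamma|\ge1$, and use the polydisc with centre $\ba$ and radius $k$. As $|\binom zj|\le2^{k+j}$ for $|z|\le k$, we have $\Mah(q)\le e^{O(X)}$.

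By Lemma~\ref{lem:walls}(b), we can write $q=q_1\prod_{j\in J}(\ell+\alpha+j)$, where $n=\#J\ge k/2$ and $|j|\ll k$ on $J$. By Lemma~\ref{lem:tools}(d), each linear factor has $\Mah(\ell+\alpha+j)\gg|\ell(\ba)|$. From $q^{\tp}=q_1^{\tp}\ell^n$ we get $|q_1^{\tp}|\ge e^{-O(k)}/d!$. Since $d\ll k$, it follows that
$$\Mah(q_1)\ge e^{-O(k)}k^{d-n}/d!\ge e^{-O(k)}k^{-n}.$$
Hence $(|\ell(\ba)|/k)^n\le e^{O(X)}$, which gives (b).
\end{proof}

\subsection{Counting the points of small height}
Proposition~\ref{prop:upper} spreads smallness from a point to its neighbourhood. Proposition~\ref{prop:obstruction} limits the number of pairs of small points at a given distance. We now compare the two at every scale. Put
$$S(\eps,N)=\{\bn\in[N]:\ g(\bn)\le\eps\psi(N)\}.$$

\begin{proposition}\label{prop:count}
Suppose that $\rho$ is unbounded or that $\cW\ne\emptyset$. Then for all $\eta,\eps\in(0,1)$,
\begin{equation}\label{eq:count}
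\limsup_{N\to\infty}N^{-m}\#S(\eps,N)\ll_\eta\eps^{1-\eta}.
\end{equation}
\end{proposition}
\begin{proof}
We use a small $\theta\le1/2$ with $1/\theta\in\N$, and then a large integer $\lambda$. Both are chosen below in terms of $\eta$, independently of $\eps$. Let $I\ge0$ be the largest integer with $\lambda^{-I}\ge\eps$. Since $S(\eps,N)$ increases with $N$, we may let $N$ tend to infinity through multiples of $\lambda^I$. Put $S=S(\eps,N)$ and $\Omega=\rho(N)+\log(1/\eps)$. By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:spread}
g(\bn)\ll T\,\Omega\quad\text{if $T\ge\eps N$ and $\bn\in[N]$ is within distance $T$ of $S$}.
\end{equation}

If $\rho$ is unbounded, choose $\be\in E$, depending on $N$, with $\rho_{\cP_{\be}}(N)\ge\rho(N)/(2m)$. Otherwise fix a wall $\ell+\alpha$ and a direction $\be$ that crosses it.

For $0\le i\le I$, cut $[N]$ into cubes of side $N/\lambda^i$, said to be of level $i$. Call a cube \emph{occupied} if it meets $S$. Call a cube of level $i<I$ \emph{rich} if more than $\lambda^{m-1+\eta}$ of its $\lambda^m$ subcubes of level $i+1$ are occupied. We claim that, for large $N$, the number of rich cubes of level $i$ is $O_\eta(\eps^{-\eta}\lambda^{i(m-1)})$.

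Let $\cD=\ba+[L]$ be rich and put $t=L/\lambda\ge\eps N$. The subcubes form $\lambda^{m-1}$ rows in the direction $\be$. Keep only those occupied subcubes whose position along their row lies in the most popular residue class modulo $1/\theta$. If a kept subcube $\cD'$ is not the last one in its row, write the next one as $\cD'+at\be$ and call $a$ the \emph{gap} of $\cD'$. There are at least $(\theta\lambda^\eta-1)\lambda^{m-1}$ gaps, all in $[1/\theta,\lambda)$.

The integers in this range are covered by $O(\theta^{-1}\log\lambda)$ intervals $[b,(1+\theta)b]$, with $b$ an integer in the same range. So, if $\lambda$ is large, one of these intervals contains the gaps of $\gg\theta^2\lambda^{m-1+\eta}/\log\lambda$ kept subcubes. For this $b$ put $k=(b-\lfloor\theta b\rfloor)t$. Then $bt/2\le k\le bt\le L$ and $t\le2\theta k$.

For each of these subcubes $\cD'$, consider the subcubes $\cD'+jt\be$ with $0\le j\le\lfloor\theta b\rfloor$. They are all distinct as $\cD'$ and $j$ vary, because $j<b\le a$. We also have $0\le a-j-k/t\le2\theta b$. So if $\bn$ lies in one of them, then $\bn$ and $\bn+k\be$ both lie in $\cD$, and both are within distance $2\theta bt+mt\ll\theta k$ of $S$. The number of such points $\bn$ is
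$$\gg\frac{\theta^2\lambda^{m-1+\eta}}{\log\lambda}\cdot\theta b\,t^m\ge\frac{\theta^3\lambda^\eta}{\log\lambda}\,kL^{m-1}.$$
Given $\theta$, we choose $\lambda$ so large that there are at least $C_0kL^{m-1}$ of them. By \eqref{eq:spread}, the hypotheses of Lemma~\ref{lem:interp} hold for large $N$, with $H\asymp\theta k\Omega$. As $k\ge t$, we have
$$X/k\ll\theta\Omega+\log\lambda,$$
with an implied constant independent of $\theta$, $\lambda$, and $\eps$.

Suppose that $\rho$ is unbounded. Since $k\ge\eps N$, Proposition~\ref{prop:obstruction}(a) and \eqref{eq:slow} give $\rho(N)\ll\theta\rho(N)+\log(1/\eps)+\log\lambda$. This is impossible for small $\theta$ and large $N$, so there are no rich cubes.

Suppose that $\rho$ is bounded. For $\theta$ small in terms of $\eta$, Proposition~\ref{prop:obstruction}(b) gives $|\ell(\ba)|\ll_\eta\eps^{-\eta}L$. Since $\ba/L\in[\lambda^i]$, there are $O_\eta(\eps^{-\eta}\lambda^{i(m-1)})$ possible corners $\ba$. This proves the claim.

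Let $c_i$ be the number of occupied cubes of level $i$. Then $c_0\le1$ and
$$c_{i+1}\le\lambda^{m-1+\eta}c_i+O_\eta(\eps^{-\eta}\lambda^{i(m-1)}).$$
Hence $c_I\ll_\eta\eps^{-\eta}\lambda^{I(m-1+\eta)}$. Since $\lambda^{-I}<\lambda\eps$, we get $N^{-m}\#S\le\lambda^{-Im}c_I\ll_\eta\eps^{1-2\eta}$. Replacing $\eta$ by $\eta/2$ gives \eqref{eq:count}.
\end{proof}

It remains to pass from the vector $\bu$ to the single function $f$. The argument is a linear, multivariate version of one used in \cite{BGT15,BHS20}.

\begin{lemma}\label{lem:single}
Fix $\eps>0$. All but $o(N^m)$ of the points $\bn\in[N]$ with $h(f(\bn))\le\eps\psi(N)$ lie in $S((r+1)\eps,N)$.
\end{lemma}
\begin{proof}
We first prove the following statement by induction on $n<r$. For $\delta\in(0,1)$ and $L$ large in terms of $\delta$, if $Y\subseteq[L]$ has at least $\delta L^m$ elements, then the span $W\subseteq V$ of the $\sigma^{\bk}f$ with $\bk\in Y$ has dimension greater than $n$.

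For $n=0$ this holds because $f\ne0$. Let $n\geq1$ and suppose that $\dim W\le n$. Put $J=\lceil4/\delta\rceil$. For each $i$, the $J$ sets $Y+j\be_i$ with $0\le j<J$ lie in a box with at most $2L^m$ points. By inclusion-exclusion, there is $j_i\in\{1,\ldots,J-1\}$ such that $Y\cap(Y-j_i\be_i)$ has at least $L^m/J^2$ elements. For $\bk$ in this set, $\sigma^{\bk}f$ lies in $W\cap\sigma_i^{-j_i}W$. By induction, this space has dimension at least $n$, so $\sigma_i^{j_i}W=W$. Put $b=j_1\cdots j_m$ and take $\bk\in Y$. Then $\sigma^{-\bk}W$ contains every $\sigma^{b\bl}f$. Since $f$ is reduced, $W=V$, which is a contradiction.

Now fix $\delta$, and fix $L$ as above for $n=r-1$. Cover all but $O_L(N^{m-1})$ points of $[N]$ by disjoint cubes $\ba+[L]$. Call $\bn$ small if $h(f(\bn))\le\eps\psi(N)$. The cubes with fewer than $\delta L^m$ small points contain at most $\delta N^m$ small points in total.

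Any other cube contains small points $\ba+\bk_1,\ldots,\ba+\bk_r$ such that the $\sigma^{\bk_j}f$ form a basis of $V$. Only finitely many bases arise in this way. So there is one polynomial $\Phi\ne0$ such that $\Phi\bu$ is a polynomial matrix times each of them. If $\Phi(\ba)\ne0$, then by \eqref{eq:step} we have $g\le r\eps\psi(N)+O_L(\log N)$ throughout the cube. The cubes with $\Phi(\ba)=0$ cover $O_L(N^{m-1})$ points. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on $m$, starting from the partition in Proposition~\ref{prop:reduce}. Parts of rank $0$ are of type (a). The other parts of rank less than $m$ are handled by Lemma~\ref{lem:restrict} and the induction hypothesis. By Lemma~\ref{lem:restrict} again, it remains to treat a reduced function $f\ne0$ on $\N_0^m$, for which we use the notation above.

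Proposition~\ref{prop:upper} gives the upper bound in (b). If \eqref{eq:count} holds, then Lemma~\ref{lem:single} gives the density bound in (b), because the points with $\|\bn\|<N$ form a positive proportion of $[N]$. So by Proposition~\ref{prop:count} we may assume that $\rho$ is bounded and $\cW=\emptyset$.

In this case no $(\nu_\infty,\be)$ is expanding. By Lemmas~\ref{lem:walls} and~\ref{lem:slope}, the matrices $Q(\bs)Q(\bs+\bk)B_{\bk}$ are polynomial of bounded degree. So the entries of the $\sigma^{\bk}(Q\bv)$ with $\bk\in\N_0^m$ span a finite-dimensional $\Qbar$-vector space $U\subseteq M$. The $\sigma_i$ act on $U$ as commuting invertible linear maps.

Suppose that some $\sigma_i$ has an eigenvalue $\chi_i$ on $U$ that is not a root of unity. Taking a common eigenvector, we find that $M$ contains a function $\chi_1^{n_1}\cdots\chi_m^{n_m}$ with all $\chi_j\ne0$. On $[N]$ its height is at most $g(\bn)+O(\log N)$. If $\bn$ and $\bn+j\be_i$ both lie in $S(\eps,N)$, it follows that $|j|\,h(\chi_i)\ll\eps N+\log N$. Since $h(\chi_i)>0$, the bound \eqref{eq:count} holds, and $\N_0^m$ is of type (b).

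Otherwise there is $b\in\N$ such that all the $\sigma_i^b$ are unipotent on $U$. Then the entries of $Q\bv$, and hence those of $Q^2\bu$, are given by polynomials on each residue class modulo $b$. Let $\iota$ parametrize such a class. The constant function $1$ and the entries of $\bu\circ\iota$ generate a nonsingular module $M'$ with $V(M')=\Qbar(\bs)\cdot1$. By Lemma~\ref{lem:nonsing}(b), we may regard the elements of $M'$ as rational functions.

Since $\sigma_iM'$ generates $M'$ over $R$, all these rational functions are regular at a point $\bn\in\N_0^m$ if and only if all are regular at $\bn+\be_i$. As $M'$ is finitely generated, they are all regular at some point of $\N_0^m$, and hence at every point. Thus $M'=R$, so $f\circ\iota\in R$. Every residue class modulo $b$ is therefore of type (a).
\end{proof}

\end{document}
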